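\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fH}{\mathfrak H}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[The Poincar\'e bundle on a hypersurface]{The Poincar\'e bundle on a smooth hypersurface: a short proof of a theorem of Biswas and Brambila-Paz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a smooth connected complex projective curve $X$ of genus $g\geq 2$, an integer $n\geq 2$, and a line bundle $\xi$ on $X$ whose degree $d$ is prime to $n$. Write $M$ for the moduli space of stable bundles on $X$ of rank $n$ and determinant $\xi$, and $\cU$ for a Poincar\'e bundle on $X\times M$. Throughout we assume that
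\begin{equation}\label{range}
(n-1)(g-1)\geq 3 .
\end{equation}
This holds when $n,g\geq 3$, when $g=2$ and $n\geq 4$, and when $n=2$ and $g\geq 4$.

Let $D\subset M$ be a smooth hypersurface, for instance a smooth anti-canonical divisor, which is a Calabi--Yau variety. Put $\cV=\cU|_{X\times D}$. A subscript $x\in X$ denotes restriction to the slice over $x$, so that $\cU_x$ is a bundle on $M$ and $\cV_x$ is its restriction to $D$.

Theorems \ref{stable} and \ref{curve} give the following.

\medskip
{\it Every $\cV_x$ is stable for every polarization of $D$, and the infinitesimal deformation map $T_xX\to H^1(D,\End\cV_x)$ is bijective. The map $x\mapsto\cV_x$ is an isomorphism of $X$ onto a connected component of the moduli space of semistable sheaves on $D$.}
\medskip

From this we deduce Theorems \ref{product} and \ref{jacobian}.

\medskip
{\it The bundle $\cV$ is stable for every polarization of $X\times D$, and its connected component in the moduli space of semistable sheaves on $X\times D$ is isomorphic to $\Pic^0(X)$.}
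\medskip

For anti-canonical $D$ these results are due to Biswas and Brambila-Paz, in \cite{BB1} for $n\geq 3$ and in \cite{BB2} for $n=2$. They identify the component with $X$ for a general curve, and indicate an extension to all curves by specialization \cite[Corollary 2.6 and Remark 2.8]{BB1}. They also compute a polarization on the component $\Pic^0(X)$; that computation is a separate matter and is not revisited here.

The proof in \cite{BB1} rests on two different constructions. Polystability of $\cV_x$ comes from a spectral cover of $X$ and a study of the rational map from its Prym variety to $M$. Simplicity and the deformation statement come from a vanishing lemma, proved by Hecke modification at the point $x$. That lemma needs a further argument in rank three and another in rank two \cite{BB2}, both relying on the semistability of a universal bundle.

Here both parts follow from one statement, Lemma \ref{vanishing}: a bundle of negative slope built from the $\cU_x$ by tensor operations has no cohomology in degrees $\leq 2$. To prove it we make Hecke modifications at three points \emph{other than} the points $x$ involved. On the resulting products of projective spaces the bundle becomes a sum of negative line bundles, and the vanishing is immediate. Applied to $\bigwedge^r\cU_x$ the lemma gives stability on $D$, and applied to $\cU_x^*\otimes\cU_y$ it controls the moduli space. There are no spectral curves and no case distinctions, and neither the degree of $D$ nor the generality of $X$ plays a role. No earlier result on the stability or the cohomology of $\cU$ is assumed. We work on the stack of all bundles, so that the modified bundles need not be stable, and this costs one dimension count.

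Several ideas are borrowed. The computation of cohomology through a Hecke correspondence is due to Narasimhan and Ramanan \cite{NR}. The closest precedent for Lemma \ref{vanishing} is in the work of Biswas, G\'omez and Hoffmann \cite[Proposition 2.1]{BGH}. They prove semistability of the universal bundle at $x$ on the whole stack by pulling it back to the affine Grassmannian at a second point, which in substance is the case of $H^0$. Lange and Newstead \cite{LN} noted that coprimality turns semistability of $\cU_x$ into stability, and proved that $\cU_x$ determines $x$. The study of evaluation bundles through their cohomology on the stack goes back to Teleman \cite{Te}. Finally, the vanishing lemma of \cite{BB1} also follows by Serre duality from the theorem of Lee and Moon \cite{LM} that $\cU$ embeds the derived category of $X$ in that of $M$. Their proof uses parabolic wall-crossing and derived categories of GIT quotients, neither of which is needed here.

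\section{The Poincar\'e bundle over a smooth divisor}

We first list the standard facts used in this section. Put $e=d+n(1-g)$, which is prime to $n$. For a flat family $\cF$ of sheaves on $X$, let $\lambda(\cF)$ be the determinant line bundle on the base \cite{KM}, with fibre $\det H^0(X,F)^*\otimes\det H^1(X,F)$ at a member $F$. It is multiplicative in exact sequences. If the members have Euler characteristic $e$ and $A$ is a line bundle on the base, then $\lambda(\cF\otimes A)=\lambda(\cF)\otimes A^{-e}$.

\smallskip
(A) The variety $M$ is smooth, connected and projective of dimension $(n^2-1)(g-1)$. The group $\Pic(M)$ is infinite cyclic, with ample generator
\begin{equation}\label{theta}
\Theta=\lambda(\cU)^{n}\otimes(\det\cU_x)^{e}
\end{equation}
(\cite{Ra}, \cite[Th\'eor\`eme B]{DN}). Writing $\lambda(\cU)=\Theta^a$ and $\det\cU_x=\Theta^\ell$, we get
\begin{equation}\label{bezout}
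na+e\ell=1 .
\end{equation}
In particular $\ell$ is prime to $n$ and independent of $x$.

\smallskip
(B) The divisor $D$ is ample and $\dim M\geq 4$. By the Lefschetz theorem, $D$ is connected and $\Pic(M)\to\Pic(D)$ is bijective \cite[\S 3.1]{La}. As both Picard groups are discrete, $H^1(M,\cO)=H^1(D,\cO)=0$.

\smallskip
(C) Semistable sheaves with given Hilbert polynomial on a smooth polarized projective variety $Y$ have a projective moduli scheme. Non-isomorphic stable bundles give distinct points of it, and its tangent space at a stable bundle $F$ is $H^1(Y,\End F)$ \cite[Theorem 4.3.4 and Corollary 4.5.2]{HL}.

\smallskip
Stability of a bundle always means slope stability. For a sheaf of rank $r>0$ and determinant $\Theta^k$ on $M$ or on $D$, we define the slope to be $\mu=k/r$. Any polarization gives this slope up to a positive factor.

By an \emph{evaluation bundle} we mean a bundle on $M$ that is a tensor product of a power of $\Theta$ and finitely many factors of the form $\bigwedge^r\cU_x$ or $\bigwedge^r\cU_x^*$. Here $1\leq r\leq n$ and $x\in X$ may vary from one factor to another.

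\begin{lemma}\label{vanishing}
If $W$ is an evaluation bundle with $\mu(W)<0$, then $H^i(M,W)=0$ for $i=0,1,2$.
\end{lemma}

The second lemma is known \cite{NR,LN}, but the same construction yields it in a few lines.

\begin{lemma}\label{ambient}
For distinct $x,y\in X$ we have $H^0(M,\cU_x^*\otimes\cU_y)=0$. For every $y\in X$ we have $\dim H^1(M,\End\cU_y)\leq 1$.
\end{lemma}

We postpone both proofs to Section 3, and first draw the consequences.

\begin{proposition}\label{restriction}
If $W$ is an evaluation bundle with $\mu(W)\leq 0$, then the restriction map $H^i(M,W)\to H^i(D,W|_D)$ is bijective for $i=0,1$.
\end{proposition}

\begin{proof}
The kernel $W(-D)$ of $W\to W|_D$ is an evaluation bundle of negative slope. By Lemma \ref{vanishing} it has no cohomology in degrees $0,1,2$.
\end{proof}

\begin{theorem}\label{stable}
For every $x\in X$, the bundle $\cV_x$ on $D$ is stable.
\end{theorem}

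\begin{proof}
Let $F\subset\cV_x$ be a subsheaf of rank $r$, with $0<r<n$, and of determinant $\Theta^k|_D$. The induced map $\det F=(\bigwedge^rF)^{**}\to\bigwedge^r\cV_x$ is a nonzero section over $D$ of
\[
W={\textstyle\bigwedge^r}\cU_x\otimes\Theta^{-k}.
\]
If $\mu(W)=r\ell/n-k$ were negative, Proposition \ref{restriction} and Lemma \ref{vanishing} would give $H^0(D,W|_D)=H^0(M,W)=0$. Hence $k/r\leq\ell/n$. Equality is impossible, because $\ell$ is prime to $n$ and $0<r<n$.
\end{proof}

Both moduli spaces are identified by the following standard argument, which \cite{BB1} applies to the Jacobian.

\begin{lemma}\label{criterion}
Let $(F_t)_{t\in T}$ be a family of pairwise non-isomorphic stable bundles on a smooth polarized projective variety $Y$, where $T$ is smooth, connected and projective. Suppose that $\dim H^1(Y,\End F_t)\leq\dim T$ for all $t$. Then the classifying morphism $f$ maps $T$ isomorphically onto a connected component of the moduli scheme $N$, and all infinitesimal deformation maps of the family are bijective.
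\end{lemma}

\begin{proof}
Since $f$ is injective, $f(T)$ is closed and irreducible of dimension $\dim T$. By (C), the tangent spaces of $N$ along $f(T)$ have dimension at most $\dim T$. So $N$ is smooth of dimension $\dim T$ along $f(T)$, and $f(T)$ is a smooth connected component. A bijective morphism of smooth connected complex varieties is an isomorphism, and the differential of $f$ is the infinitesimal deformation map.
\end{proof}

\begin{theorem}\label{curve}
The map $x\mapsto\cV_x$ is an isomorphism of $X$ onto a connected component of the moduli space of semistable sheaves on $D$. For every $x\in X$, the infinitesimal deformation map
\[
T_xX\longrightarrow H^1(D,\End\cV_x)=H^1(D,\Ad\cV_x)
\]
is bijective. Here $\Ad$ denotes the traceless endomorphisms.
\end{theorem}

\begin{proof}
The bundles $\cU_x^*\otimes\cU_y$ have slope zero, so Proposition \ref{restriction} carries Lemma \ref{ambient} over to $D$. Thus the $\cV_x$ are pairwise non-isomorphic, and $\dim H^1(D,\End\cV_x)\leq 1$. They are stable by Theorem \ref{stable}, so Lemma \ref{criterion} applies. The two cohomology groups in the statement agree because $H^1(D,\cO)=0$.
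\end{proof}

The passage to $X\times D$ goes as in \cite{BBN} and \cite{BB1}. We include it for completeness.

\begin{theorem}\label{product}
The bundle $\cV$ is stable for every polarization of $X\times D$.
\end{theorem}

\begin{proof}
Since $H^1(D,\cO)=0$, every line bundle on $X\times D$ has the form $L\boxtimes\Theta^k$. Its degree for a given polarization is $\alpha\deg L+\beta k$, with constants $\alpha,\beta>0$. Let $F\subset\cV$ be a saturated subsheaf of rank $r$, with $0<r<n$, and of determinant $L\boxtimes\Theta^k$. It is a subbundle outside a set of codimension at least two. Restriction to a general slice $X\times\{E\}$ gives $\deg L/r<d/n$, as $E$ is stable. Restriction to a general slice $\{x\}\times D$ gives $k/r<\ell/n$, by Theorem \ref{stable}. Multiply these inequalities by $\alpha$ and $\beta$, and add.
\end{proof}

\begin{theorem}\label{jacobian}
Let $\rho:X\times D\to X$ be the projection. The map $L\mapsto\cV\otimes\rho^*L$ is an isomorphism of $\Pic^0(X)$ onto a connected component of the moduli space of semistable sheaves on $X\times D$.
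\end{theorem}

\begin{proof}
Theorems \ref{stable} and \ref{curve} give, by base change, $\rho_*\End\cV=\cO_X$ and $R^1\rho_*\End\cV\cong T_X$. The Leray sequence then shows that
\[
h^1(X\times D,\End\cV)\leq h^1(X,\cO_X)+h^0(X,T_X)=g .
\]
The bundles $\cV\otimes\rho^*L$ are stable by Theorem \ref{product}, and each has endomorphism bundle $\End\cV$. They are pairwise non-isomorphic, since $\rho_*(\cV^*\otimes\cV\otimes\rho^*L)=L$. Now apply Lemma \ref{criterion}.
\end{proof}

\section{Proof of the two lemmas}

We first transfer the cohomology groups to the stack of all bundles, and then compute them with a Hecke correspondence. The assertions about direct images on stacks made below are local in the smooth topology, and cohomology groups are compared by the Leray spectral sequence.

Let $\fB$ be the algebraic stack of all rank $n$ bundles $E$ on $X$ equipped with an isomorphism $\det E\cong\xi$. Deformations of $E$ are governed by $\Ad E$, and $H^2$ vanishes on a curve, so $\fB$ is smooth of dimension $-\chi(\Ad E)$. Let $\cE$ be the universal bundle on $X\times\fB$, and put $\cL=\lambda(\cE)$. Note that $\det\cE_x$ is trivial. The stable bundles form an open substack $j:\fB^s\hookrightarrow\fB$. The map $\pi:\fB^s\to M$ is a gerbe under the finite group of $n$-th roots of unity, so $\pi^*$ preserves the cohomology of coherent sheaves.

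The complement of $\fB^s$ has codimension at least $4$, by the usual count (cf.\ \cite[\S 7]{AB}). Indeed, since $n$ and $d$ are coprime, a bundle $E$ that is not stable has a subbundle $F$, of some rank $0<r<n$, with $\mu(F)>\mu(E/F)$. Such pairs $F\subset E$ form a smooth stack of dimension $-\chi(P)$, where $P$ is the kernel of the surjection $\Ad E\to F^*\otimes(E/F)$. For each rank and degree of $F$, the map to $\fB$ that forgets $F$ is representable. Its image therefore has codimension at least
\begin{align*}
-\chi\bigl(F^*\otimes(E/F)\bigr)&=r(n-r)\bigl(g-1+\mu(F)-\mu(E/F)\bigr)\\
&>(n-1)(g-1)\geq 3 .
\end{align*}

On a smooth scheme, the local cohomology sheaves of a vector bundle along a closed set of codimension at least $4$ vanish in degrees $\leq 3$ \cite[Theorem 3.8]{Ha}. So every vector bundle $G$ on $\fB$ satisfies $j_*j^*G=G$ and $R^1j_*j^*G=R^2j_*j^*G=0$. Consequently, for a vector bundle $W$ on $M$,
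\begin{equation}\label{compare}
\pi^*W\cong j^*G\quad\Longrightarrow\quad H^i(M,W)\cong H^i(\fB,G)\ \text{ for } i\leq 2 .
\end{equation}

To apply this we need the following identities on $\fB^s$:
\begin{equation}\label{pullback}
\pi^*\Theta\cong\cL^n,\qquad \pi^*\cU_x\cong\cE_x\otimes\cL^\ell .
\end{equation}
Since stable bundles are simple, the pullback of $\cU$ is $\cE\otimes A$ for a line bundle $A$ on $\fB^s$. Then \eqref{theta} gives $\pi^*\Theta=(\cL\otimes A^{-e})^n\otimes A^{ne}=\cL^n$. Pulling back $\det\cU_x=\Theta^\ell$ and $\lambda(\cU)=\Theta^a$, and using \eqref{bezout}, we find $A^n=\cL^{n\ell}$ and $A^e=\cL^{1-na}=\cL^{e\ell}$. As $n$ and $e$ are coprime, $A=\cL^\ell$, which proves \eqref{pullback}.

We now recall the Hecke correspondence at a finite set $S\subset X$. Let $\fH$ be the stack of bundles $E\in\fB$ together with a one-dimensional quotient $Q_y$ of the fibre $E_y$ for each $y\in S$. The exact sequence
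\begin{equation}\label{hecke}
0\longrightarrow E'\longrightarrow E\longrightarrow\bigoplus_{y\in S}Q_y\longrightarrow 0
\end{equation}
defines a bundle $E'$ of determinant $\xi(-S)$. Let $\fB'$ and $\cE'$ be the analogues of $\fB$ and $\cE$ for this determinant. Taking $E$ and $E'$ gives morphisms
\[
\fB\xleftarrow{\ p\ }\fH\xrightarrow{\ q\ }\fB' .
\]
Fix a local coordinate at each $y\in S$. The inclusions $E(-S)\subset E'\subset E$ then give exact sequences of vector bundles on $\fH$,
\begin{equation}\label{tautological}
0\to K_y\to p^*\cE_y\to Q_y\to 0,\qquad 0\to Q_y\to q^*\cE'_y\to K_y\to 0 .
\end{equation}
Conversely, a bundle $E'\in\fB'$ with arbitrary lines $Q_y\subset E'_y$ determines $E$, by the rule $E(-S)=\ker(E'\to\bigoplus_y E'_y/Q_y)$. These constructions are mutually inverse, also in families. So both $p$ and $q$ are bundles with fibre $(\mathbb P^{n-1})^{S}$. On a fibre of $q$ the bundle $E'$ is constant, and therefore:
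\begin{enumerate}
\item[(i)] $p^*\cE_x$ is trivial for $x\notin S$, since $E_x=E'_x$;
\item[(ii)] $Q_y$ is the tautological bundle $\cO(-1)$ of the factor indexed by $y$;
\item[(iii)] $p^*\cL\cong\bigotimes_{y}Q_y^{-1}=\cO(1,\dots,1)$, by applying $\lambda$ to \eqref{hecke}.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{vanishing}]
By \eqref{pullback} and the additivity of slopes under tensor products, $\pi^*W$ extends to $\fB$ as
\[
G=G_0\otimes\cL^k,\qquad k=n\,\mu(W)<0,
\]
where $G_0$ is a tensor product of bundles $\bigwedge^r\cE_x$ and $\bigwedge^r\cE_x^*$. Let $S$ consist of three points of $X$, none of which occurs in $G_0$. By (i) and (iii), the restriction of $p^*G$ to a fibre $(\mathbb P^{n-1})^3$ of $q$ is a direct sum of copies of $\cO(k,k,k)$. Since $k<0$, the K\"unneth formula shows that it has no cohomology in degrees below $3(n-1)$. In particular $R^iq_*p^*G=0$ for $i\leq 2$. Using \eqref{compare} and $Rp_*\cO=\cO$, we obtain
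\[
H^i(M,W)=H^i(\fB,G)=H^i(\fH,p^*G)=0\qquad(i\leq 2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{ambient}]
We follow the method of \cite{NR}. Take $S=\{y\}$, so that $Rp_*Q_y=\cE_y$. By \eqref{compare} and \eqref{pullback},
\[
H^i(M,\cU_x^*\otimes\cU_y)=H^i(\fH,p^*\cE_x^*\otimes Q_y)\qquad(i\leq 2).
\]
If $x\neq y$, the bundle on the right is $\cO(-1)^{\oplus n}$ on each fibre of $q$, by (i) and (ii). It therefore has no nonzero section.

If $x=y$, the first sequence in \eqref{tautological} gives
\[
0\longrightarrow\cO\longrightarrow p^*\cE_y^*\otimes Q_y\longrightarrow K_y^*\otimes Q_y\longrightarrow 0 .
\]
The second is the tautological sequence of the projective bundle $q$, so it identifies $K_y^*\otimes Q_y$ with the relative cotangent bundle $\Omega_q$. Since $q_*\Omega_q=0$ and $R^1q_*\Omega_q=\cO=q_*\cO$, we have $H^1(\fH,\Omega_q)=H^0(\fH,\cO)$. Moreover $H^i(\fH,\cO)=H^i(M,\cO)$ for $i\leq 2$, by \eqref{compare}. Hence
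\[
h^1(M,\End\cU_y)\leq h^1(M,\cO)+h^0(M,\cO)=1 .\qedhere
\]
\end{proof}

\begin{thebibliography}{BBN}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem[BBN]{BBN} V. Balaji, L. Brambila-Paz and P. E. Newstead, Stability of the Poincar\'e bundle, arXiv:alg-geom/9506011.

\bibitem[BB1]{BB1} I. Biswas and L. Brambila-Paz, Restriction of the Poincar\'e bundle to a Calabi-Yau hypersurface, arXiv:math/9902145.

\bibitem[BB2]{BB2} I. Biswas and L. Brambila-Paz, Infinitesimal deformations of a Calabi-Yau hypersurface of the moduli space of stable vector bundles over a curve, arXiv:math/9904033.

\bibitem[BGH]{BGH} I. Biswas, T. L. G\'omez and N. Hoffmann, Stability of the Poincar\'e bundle, arXiv:1701.04649.

\bibitem[DN]{DN} J.-M. Drezet and M. S. Narasimhan, Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques, Invent. Math. 97 (1989), 53--94.

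\bibitem[Ha]{Ha} R. Hartshorne, \emph{Local cohomology} (a seminar given by A. Grothendieck), Lecture Notes in Math. 41, Springer, 1967.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[KM]{KM} F. Knudsen and D. Mumford, The projectivity of the moduli space of stable curves I, Math. Scand. 39 (1976), 19--55.

\bibitem[LN]{LN} H. Lange and P. E. Newstead, On Poincar\'e bundles of vector bundles on curves, arXiv:math/0411573.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LM]{LM} K.-S. Lee and H.-B. Moon, Derived category and ACM bundles of moduli space of vector bundles on a curve, arXiv:2201.10033.

\bibitem[NR]{NR} M. S. Narasimhan and S. Ramanan, Deformations of the moduli space of vector bundles over an algebraic curve, Ann. of Math. 101 (1975), 391--417.

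\bibitem[Ra]{Ra} S. Ramanan, The moduli spaces of vector bundles over an algebraic curve, Math. Ann. 200 (1973), 69--84.

\bibitem[Te]{Te} C. Teleman, Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve, Invent. Math. 134 (1998), 1--57.

\end{thebibliography}

\end{document}
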